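# Moving pulses in the subcritical Ginzburg–Landau model with a standing-wave drive: sharp threshold, fractional velocities and a speed limit

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that a conservative standing wave with wavenumber $k$ and frequency $\omega$ supports exponentially stable moving solitary pulses (SPs) in the weakly dissipative cubic-quintic complex Ginzburg–Landau (CGL) equation. The threshold for locking to the velocities $\pm\omega/k$ is found in closed form and shown to be asymptotically sharp. It corrects the known approximate formula at finite velocity, and it terminates at a maximum velocity. We also prove that stable SPs can lock to $r\omega/k$ for every rational $r$ with $0<|r|<1$, and that any finite number of these regimes can coexist. Finally, for dissipation of any strength, we obtain a speed limit that no real potential can overcome. All the results concern the full partial differential equation.

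## I. Introduction and the model

CGL equations describe patterns and SPs in media where gain competes with loss [1]. With the cubic-quintic nonlinearity, stable quiescent SPs exist near the nonlinear Schrödinger (NLS) limit. They were predicted in Ref. [2], and their stability was analyzed rigorously in Ref. [3].

In the absence of diffusion such pulses move freely [4], and their motion across static gratings has been simulated in detail [5]. Diffusion brakes them, so persistent motion needs a drive. Baizakov, Filatrella and Malomed [6] proposed a standing wave for this purpose. They derived an approximate equation of motion and a threshold for locking to the velocity $\omega/k$, and they supported these by simulations. Their derivation assumes a small velocity, and their simulations showed no locking to higher-order resonances.

Rigorous results on the motion of solitons cover other situations. For conservative NLS solitons in a potential, effective equations hold over long but finite times [7]. For dissipative waves with a fixed spectral gap, first-order equations for the position hold for all times [8,9]. Propulsion by a standing wave involves the inertia of the pulse and an infinite time interval, while the spectral gap closes in the NLS limit. To our knowledge, it has not been proved before.

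We consider the model of Ref. [6],

$$
iu_t+\tfrac12u_{xx}+|u|^2u=-i\alpha u+i\beta u_{xx}+i\gamma|u|^2u-i\Gamma|u|^4u-Vu,\qquad V=\epsilon\cos(kx)\cos(\omega t),\tag{1}
$$

with positive coefficients and $x\in\mathbb R$. We abbreviate it as $u_t=F(u,t)$ and set

$$
(\alpha,\beta,\gamma,\Gamma)=\mu\,(a,b,g,h),\qquad \epsilon k=\mu f,\qquad c_0=\omega/k,
$$

so that $\mu$ measures the distance from the NLS limit.

A *locked pulse* with velocity $\bar c$ is a nonzero solution $u\in C(\mathbb R;H^2)$ such that $u(x+\bar cT,t+T)=e^{i\vartheta}u(x,t)$ for some $T>0$ and real $\vartheta$. It is *stable* if every solution that starts close enough to it in $H^2$ stays close and converges exponentially to $e^{i\chi}u$, with a constant phase $\chi$.

In this work we establish three results.

1. For weak dissipation and a sufficiently slow drive, stable pulses with velocities $\pm c_0$ exist above the threshold
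$$
\epsilon_{\rm thr}=\frac{16\beta\omega\eta_0^3}{3\pi k^3}\sinh\frac{\pi k}{2\eta_0},\qquad
\eta_0^2=\frac{5(2\gamma-\beta)+\sqrt{25(2\gamma-\beta)^2-480\Gamma(\alpha+\beta c_0^2)}}{16\Gamma}.\tag{2}
$$
Below it, no soliton of the upper amplitude branch can keep this mean velocity (Theorem 1).
2. Stable pulses can travel at any nonzero rational fraction of $c_0$ (Theorem 2).
3. The velocity of any locked pulse obeys an explicit bound that does not depend on the drive (Theorem 3).

Section II constructs the effective equations of motion and their locked orbits. Section III transfers the results to Eq. (1), and Section IV concludes the paper.

## II. Analytical approximation

We write $\langle u,v\rangle=\mathrm{Re}\int\bar uv$, with norm $\|\cdot\|$ and adjoint $\dagger$. The Schwartz space is $\mathcal S$, and $\langle y\rangle=(1+y^2)^{1/2}$. Positive constants $C,\kappa$ are independent of $\mu$ and $k$ and may change from line to line.

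### A. Linearization about the soliton

Let $\phi(y)=\mathrm{sech}\,y$. For $p=(\theta,\xi,c,\eta)$, define

$$
(\mathcal T_pW)(x)=\eta\,e^{i\theta+ic(x-\xi)}\,W(\eta(x-\xi)).
$$

The NLS solitons are $\mathcal T_p\phi$. Their linearization is governed by

$$
\mathcal L(w_1+iw_2)=\tfrac12L_-w_2-\tfrac i2L_+w_1,\qquad L_-=L_0-2\phi^2,\quad L_+=L_0-6\phi^2,\quad L_0=1-\partial_y^2 .
$$

It is known that $\mathcal L$ can be transformed into the free operator $\mathcal L_0=-\frac i2L_0$ [10–12]. We need this fact in the following form. Put $R=L_0^{-1}$, $S=\partial_y+\tanh y$, $D_-=S^2$, $D_+=S^2+2\phi^2$, and

$$
D(w_1+iw_2)=D_+w_1+iD_-w_2,\qquad D^\sharp(w_1+iw_2)=D_-^\dagger w_1+iD_+^\dagger w_2 .
$$

Also let $Z_1w=iw$, $Z_2w=w'$, $Z_3w=iyw$ and $Z_4w=(yw)'$.

**Lemma 1.**

(i) $D\mathcal L=\mathcal L_0D$, $\mathcal LD^\sharp=D^\sharp\mathcal L_0$ and $DD^\sharp=L_0^2$.

(ii) $\Pi=1-D^\sharp R^2D$ is a projection onto $\ker D=\mathrm{span}\{Z_j\phi\}$ that commutes with $\mathcal L$. Its kernel is the orthogonal complement of $\phi,\ y\phi,\ i\phi',\ i(y\phi)'$.

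(iii) Let $J=RD$. On $\ker\Pi$, the norms $\|Jw\|$ and $\|w\|$ are equivalent. Moreover $J^\dagger J=1+\mathcal K$, where $\langle y\rangle^m\mathcal K\langle y\rangle^m$ is bounded from $L^2$ to $H^2$ for every $m$.

*Proof.* Direct differentiation gives the operator identities

$$
S^\dagger S=L_-,\quad SS^\dagger=L_0,\quad [S,L_0]=-2\phi^2S^\dagger,\quad L_0\phi^2+\phi^2L_-+2S^2\phi^2=0 .
$$

They imply $D_+S^\dagger=L_0S$ and $D_-L_+=L_0D_+$. The first of these gives $D_+L_-=L_0D_-$ and $D_+D_-^\dagger=L_0^2$. Together with the adjoint relations, this proves (i).

By (i), $\Pi$ projects onto $\ker D$ and commutes with $\mathcal L$, while $\Pi^\dagger$ projects onto $\ker(D^\sharp)^\dagger$. Since $S^2(\phi v)=\phi v''$, we have $\ker D_-=\mathrm{span}\{\phi,y\phi\}$ and $\ker D_+=\mathrm{span}\{\phi',(y\phi)'\}$. This proves (ii).

On $\ker\Pi$ we have $w=D^\sharp RJw$, and both $J$ and $D^\sharp R$ are bounded. Finally, $(D^\dagger-D^\sharp)w=2\phi^2\bar w$, so

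$$
\mathcal Kw=-\Pi w+2\phi^2\,\overline{R^2Dw}.
$$

The operator $R^2D$ gains two derivatives on polynomially weighted spaces, and $\phi^2$ decays exponentially. This proves (iii). ∎

Thus the linearized NLS flow conserves $\|Jw\|^2$, which differs from $\|w\|^2$ only by a localized term.

### B. Effective equations of motion

Set $X=k\xi$ and $\tau=\omega t$. Let $\mu\le k\le k_0$, let $f$ be bounded, and let $(c,\eta)$ range over a compact set with $\eta>0$ on which

$$
8(k|c|+\omega)<\eta^2/2\tag{3}
$$

holds with a fixed margin. This condition keeps the first eight harmonics of the drive out of the continuous spectrum.

**Lemma 2.** There exist a vector field $\dot p=\Xi(p,t)$ and a family $U(p,t)=\mathcal T_pW$, with $W=\phi+O(\mu)$ in $\mathcal S$, such that

$$
\partial_tU+\sum_j\Xi_j\,\partial_{p_j}U=F(U,t)+\mathcal R,\qquad \|\mathcal R\|_{H^2}+\|\partial_p\mathcal R\|_{H^2}\le C\mu^9.\tag{4}
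$$

Both $W$ and $\Xi$ are independent of $\theta$ and $2\pi$-periodic in $X$ and $\tau$. The equations for $(\xi,c,\eta)$ are

$$
\dot\xi=c+O(\mu^2),\qquad \dot c=\mu A+O(\mu^2),\qquad \dot\eta=\mu B+O(\mu^2),\tag{5}
$$

where

$$
A=-\tfrac43b\eta^2c-f\sigma\sin X\cos\tau,\qquad \sigma=\frac{\pi k/2\eta}{\sinh(\pi k/2\eta)},
$$

$$
B=2\eta\left[-a-bc^2+\tfrac13(2g-b)\eta^2-\tfrac8{15}h\eta^4\right].
$$

The error estimates also hold for derivatives in $(X,c,\eta)$.

*Proof.* Substitute $u=\mathcal T_{p(t)}W$ in Eq. (1), and put

$$
m=\Big(\dot\theta-c\dot\xi-\tfrac12(\eta^2-c^2)-V(\xi,t),\ \ \eta(c-\dot\xi),\ \ \dot c/\eta,\ \ \dot\eta/\eta\Big).
$$

The equation becomes

$$
W_t+\sum_lm_lZ_lW=i\eta^2\big(\tfrac12W''-\tfrac12W+|W|^2W\big)+\mu\,\big[i\mathcal VW+G(W)\big],\tag{6}
$$

with

$$
\mathcal V=\frac fk\big[\cos(X+ky/\eta)-\cos X\big]\cos\tau,\qquad
G(W)=b(\eta\partial_y+ic)^2W-aW+g\eta^2|W|^2W-h\eta^4|W|^4W .
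$$

The Fourier coefficients of $\mathcal V$ in $(X,\tau)$, and their $\eta$-derivatives, are multipliers on $\mathcal S$ uniformly in $k$.

We seek $W=\phi+\sum_{j=1}^8\mu^jW_j$ and $m=\sum_{j=1}^8\mu^jm^{(j)}$, with coefficients depending on $(X,\tau,c,\eta)$ and with $\Pi W_j=0$. At order $\mu^j$, Eq. (6) reads

$$
(kc\,\partial_X+\omega\,\partial_\tau-\eta^2\mathcal L)W_j+\sum_lm^{(j)}_lZ_l\phi=\Psi_j,
$$

where $\Psi_j$ is determined by the lower orders. By induction, $\Psi_j$ is a trigonometric polynomial of degree at most $j$ in each of $X$ and $\tau$, with coefficients in $\mathcal S$.

Applying $\Pi$ fixes $m^{(j)}$. By Lemma 1, the remaining equation is solved by $W_j=D^\sharp R^2q_j$, where

$$
(kc\,\partial_X+\omega\,\partial_\tau-\eta^2\mathcal L_0)q_j=D\Psi_j.
$$

On the harmonic $e^{i(lX+l'\tau)}$, this operator equals $i(lkc+l'\omega+\eta^2L_0/2)$. It is invertible on $\mathcal S$ by (3). The terms left over are $O(\mu^9)$ in $\mathcal S$, together with their parameter derivatives, which gives (4).

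To obtain (5), pair $\Psi_1=i\mathcal V\phi+G(\phi)$ with $y\phi$, $i\phi'$ and $\phi$. The required integrals are

$$
\int\phi'^2=\tfrac23,\quad \int\phi^2=2,\quad \int\phi^4=\tfrac43,\quad \int\phi^6=\tfrac{16}{15},\quad \int\phi^2\cos(ky/\eta)=2\sigma .\qquad∎
$$

The leading terms of (5) are those of the standard adiabatic perturbation theory [13]. They do not include the friction $-2\beta\dot\xi^3$ that appears in Ref. [6]. That contribution to the momentum balance reduces the norm of the pulse rather than its velocity, and it enters (5) as the term $-bc^2$ in $B$.

We call a solution of (5) an *attracting orbit* with velocity $L/T$ if it has the following two properties.

- The functions $c,\eta$ are $T$-periodic and $\xi(t+T)=\xi(t)+L$, where $\omega T$ and $kL$ are multiples of $2\pi$.
- The propagator of the linearization of (5) about it has norm at most
$$
C\mu^{-1}e^{-\kappa\mu(t-s)},\qquad t\ge s.\tag{7}
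$$

### C. The fundamental resonance

Assume $2\gamma>\beta$. The larger root of $B(c_0,\eta)=0$ is the amplitude $\eta_0$ of Eq. (2). It exists for $c_0\le c_{\max}$ and merges with the smaller root at $\eta=\eta_*$, where

$$
c_{\max}^2=\frac1\beta\left[\frac{5(2\gamma-\beta)^2}{96\Gamma}-\alpha\right],\qquad \eta_*^2=\frac{5(2\gamma-\beta)}{16\Gamma}.
$$

We assume $c_{\max}^2>0$. Along $X=\tau+\psi$, the average of $A$ is

$$
\bar A=-\tfrac43b\eta^2c-\tfrac12f\sigma\sin\psi .
$$

It can vanish at $(c_0,\eta_0)$ precisely when $\epsilon\ge\epsilon_{\rm thr}$.

**Theorem 1.** Fix $a,b,g,h$ as above, and fix $c_0,k_0>0$. Let $0<k\le k_0$ and $\omega=c_0k$.

(a) Suppose that $c_0<c_{\max}$ and $32c_0k_0<\eta_0^2$. Let $\epsilon=\Lambda\epsilon_{\rm thr}$ with a fixed $\Lambda>1$. If $\mu/k$ is small enough, Eq. (1) has stable locked pulses with velocities $\pm c_0$. At all times they lie within $O(\mu)$ in $H^2$ of a soliton with $\eta=\eta_0+O(\mu/k)$ and $c=\pm c_0+O(\mu/k)$.

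(b) Consider a sequence of equations with $\mu/k\to0$ and $f$ bounded. Suppose they have solutions such that
$$
\sup_{t\ge0}\|u(t)-\mathcal T_{p(t)}\phi\|_{H^2}\to0 ,
$$
where $p(t)$ is continuous, $c$ and $\eta$ are uniformly bounded, $\eta\ge\eta_*$, and $\lim_{t\to\infty}\xi(t)/t=c_0$. Then $c_0\le c_{\max}$ and $\liminf\epsilon/\epsilon_{\rm thr}\ge1$.

Part (b) requires neither periodicity of the motion nor a small $\omega$.

The formula of Ref. [6] is obtained from (2) by replacing $\eta_0$ with the amplitude $\eta$ of the quiescent pulse and multiplying by $1+3c_0^2/2\eta^2$. The two expressions therefore agree as $c_0\to0$. For the coefficients used there, $(\alpha,\beta,\gamma,\Gamma)=(0.01,0.02,0.06,0.03)$, one has $c_{\max}\approx0.61$. At this velocity, for narrow pulses, the earlier formula is about $2.2$ times the value (2).

*The orbit for part (a).* Put $\nu=\mu/\omega$, so that $\nu$ is small and $\mu=O(\nu)$. Use $\tau$ as time and $\psi=X-\tau$ as the coordinate. Over one period, Eqs. (5) change $(\psi,c,\eta)$ by

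$$
\frac{2\pi(c-c_0)}{c_0}+O(\nu),\qquad \nu\int_0^{2\pi}A\big|_{X=\psi+c\tau/c_0}\,d\tau+O(\nu^2),\qquad 2\pi\nu B+O(\nu^2).
$$

These estimates hold with derivatives, uniformly in $k$.

Divide the last two increments by $\nu$. At $\nu=0$, the three expressions vanish at $(\psi_0,c_0,\eta_0)$, where $\sin\psi_0=-1/\Lambda$ and $\cos\psi_0>0$. There $\bar A_\psi<0$ and $B_\eta<0$, and the Jacobian is a nonzero multiple of $\bar A_\psi B_\eta$. The implicit function theorem gives a periodic orbit within $O(\nu)$ of this point. It satisfies (3).

In the variables $(\delta\psi,\ \delta c/\sqrt\nu,\ \delta\eta/\sqrt\nu)$, its monodromy matrix is

$$
1+2\pi\sqrt\nu\begin{pmatrix}0&1/c_0&0\\ \bar A_\psi&0&0\\0&0&0\end{pmatrix}+2\pi\nu\begin{pmatrix}*&0&0\\0&*&*\\0&*&B_\eta\end{pmatrix}+O(\nu^{3/2}),
$$

where the stars are bounded. The first matrix has simple eigenvalues, namely zero and an imaginary pair. Hence the monodromy matrix has a uniformly well-conditioned eigenbasis, a complex pair of eigenvalues $\rho_{1,2}$, and a third eigenvalue

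$$
\rho_3=1+2\pi\nu B_\eta+O(\nu^{3/2}).
$$

By Liouville's formula, its determinant is $1+2\pi\nu(B_\eta-\frac43b\eta_0^2)+O(\nu^2)$. Therefore

$$
|\rho_{1,2}|^2=1-\tfrac{8\pi}3\nu b\eta_0^2+O(\nu^{3/2}).
$$

Perturbations thus decay as $Ce^{-\kappa\mu(t-s)}$ in the scaled variables. Returning to $(\xi,c,\eta)$ costs a factor $C/(k\sqrt\nu)\le C/\mu$. This proves (7). The velocity $-c_0$ follows by the reflection $x\to-x$.

### D. Fractional resonances

Now take $k=\mu$, so that $f=\epsilon$, and put $\lambda=\epsilon k^2/\omega^2=\epsilon/c_0^2$. As $\mu\to0$, Eqs. (5) in the time $\tau$ converge in $C^1$ to

$$
X''+\frac{4b}{3c_0}\eta^2X'+\lambda\sin X\cos\tau=0,\qquad \eta'=\frac1{c_0}B(c_0X',\eta).\tag{8}
$$

At $b=0$ the first equation describes a particle in two waves [14]. Its resonances can be handled by a positive recursion of the kind used for the semi-standard map [15], combined with the usual reduction for subharmonic orbits [16].

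Write a rational $r$ with $0<|r|<1$ as $r=(n_1-n_2)/n$, where $n_1,n_2$ are coprime positive integers and $n=n_1+n_2$. Put $\Omega_1=r-1$ and $\Omega_2=r+1$. For integers $j,l$, the frequency

$$
j\Omega_1+l\Omega_2=2(ln_1-jn_2)/n
$$

vanishes only when $(j,l)$ is an integer multiple of $(n_1,n_2)$. Define a polynomial $\mathcal Y=\sum_{0<j+l<n}Y_{jl}\zeta_1^j\zeta_2^l$ and a number $K_r$ by

$$
(j\Omega_1+l\Omega_2)^2\,Y_{jl}=[\zeta_1^j\zeta_2^l]\,(\zeta_1+\zeta_2)e^{\mathcal Y},\qquad
K_r=[\zeta_1^{n_1}\zeta_2^{n_2}]\,(\zeta_1+\zeta_2)e^{\mathcal Y}.\tag{9}
$$

The brackets extract a Taylor coefficient. Induction on $j+l$ shows that every $Y_{jl}$ is positive, and hence $K_r>0$.

For example, $r=1/3$ gives $Y_{10}=9/4$, $Y_{01}=9/16$, $Y_{20}=81/64$, $Y_{11}=405/64$ and $K_{1/3}=729/64$.

**Theorem 2.** Fix $c_0>0$, $\Lambda>1$, a rational $r$ as above, and $a,g,h$ with $5g^2>24ah$. Let $\eta_1$ be the value of $\eta_0$ at $b=0$. There is $\lambda_0>0$ with the following property. If $0<\lambda<\lambda_0$ and $b>0$ satisfy

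$$
K_r\left(\frac\lambda4\right)^n\ge\Lambda\,\frac{2b\eta_1^2|r|}{3c_0},\tag{10}
$$

then, for all sufficiently small $k=\mu$, Eq. (1) has a stable locked pulse with velocity $r\omega/k$.

In the original parameters, (10) with $\Lambda\to1$ reads

$$
\epsilon>\frac{4\omega^2}{k^2}\left(\frac{2\beta\eta_1^2|r|}{3\omega K_r}\right)^{1/n}.
$$

Given any finite set of ratios $r$, we may choose $\lambda$, then $b$, then $k$ small enough for all of them. The corresponding stable pulses then coexist in the same equation.

*The orbit for Theorem 2.* By (10), $b=O(\lambda^n)$. Add an unknown constant $\mathcal B$ to the right-hand side of the first equation in (8). Seek $X=r\tau+\psi+Y(\tau)$, with $Y$ and $\eta$ of period $T_0=2\pi n$ and $Y$ of zero mean.

At $\lambda=b=0$, the linearized problem for $(Y,\mathcal B,\eta)$ is invertible, because $B_\eta(\eta_1)<0$. So for small $\lambda$ and $b$ there is a unique solution near $(0,0,\eta_1)$, analytic in $(\psi,\lambda,b)$, with $\eta=\eta_1+O(b)$. Zeros of $\mathcal B(\psi)$ give solutions of (8).

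First let $b=0$, and put $\zeta_j=\frac\lambda4e^{i(\Omega_j\tau+\psi)}$. Then

$$
iY''=i\mathcal B-\big[(\zeta_1+\zeta_2)e^{iY}-\text{c.c.}\big].
$$

At order $\lambda^m$, only harmonics $e^{i(j\Omega_1+l\Omega_2)\tau+i(j+l)\psi}$ with $|j|+|l|\le m$ occur. Up to order $\lambda^n$, the only ones that contribute to the mean are $(j,l)=(0,0)$ and $\pm(n_1,n_2)$.

The symmetry $(X,\tau)\to(-X,-\tau)$ makes $\mathcal B$ odd in $\psi$, which removes the $(0,0)$ contribution. The terms of $iY$ of the form $\lambda^me^{im\psi}$ receive no contribution from the conjugate term, so they obey exactly the recursion (9). Restoring $b$, we obtain, in $C^1$ as a function of $\psi$,

$$
\mathcal B(\psi)=2K_r(\lambda/4)^n\sin n\psi+\frac{4b}{3c_0}\eta_1^2\,r+O(\lambda^{n+1}).
$$

By (10), this function has a zero at which $\mathcal B'>0$.

Let $\mathcal M$ be the monodromy matrix of this orbit in the variables $(X,X',\eta)$. As $\lambda\to0$, two multipliers $\rho_{1,2}$ tend to 1, and the third, $\rho_3$, tends to $e^{T_0B_\eta/c_0}<1$. The couplings between $(X,X')$ and $\eta$ are $O(b)$ in both directions, so they shift $\rho_3$ by $O(b^2)$. Liouville's formula then gives

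$$
\rho_1\rho_2=1-\frac{4b}{3c_0}\eta_1^2T_0+O(b^2)<1 .
$$

Next, differentiate the periodicity condition of the extended problem with respect to $\psi$:

$$
(\mathcal M-1)\big[(1,0,0)^{\mathsf T}+o(1)\big]=-\mathcal B'\,\big[(T_0^2/2,\,T_0,\,0)^{\mathsf T}+o(1)\big].
$$

The second and third columns of $\mathcal M-1$ are $(T_0,0,0)^{\mathsf T}+o(1)$ and $(0,0,\rho_3-1)^{\mathsf T}+o(1)$. Cramer's rule therefore yields

$$
(1-\rho_1)(1-\rho_2)=T_0^2\,\mathcal B'\,(1+o(1))>0 .
$$

The two inequalities imply $|\rho_{1,2}|<1$, whether these multipliers are real or complex.

This linearly stable orbit of (8) persists in (5) for small $\mu$. The relation $\xi=X/\mu$ gives (7), and (3) holds because $k,\omega\to0$.

## III. Analysis of the full complex Ginzburg–Landau equation

### A. Verification of the ac-driven regimes of motion

The following proposition completes the proofs of Theorems 1(a) and 2.

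**Proposition.** Fix $a,b,g,h>0$. In the setting of Lemma 2, suppose that (5) has an attracting orbit, with constants in (7) independent of $\mu$ and $k$. For small $\mu$, Eq. (1) then has a stable locked pulse with the same velocity. Up to a phase, it stays within $O(\mu)$ in $H^2$ of $\mathcal T_{p(t)}\phi$.

*Proof.* Along the orbit, put $U(t)=U(p(t),t)$ and $U_j=\partial_{p_j}U$. Since $\dot\theta$ is $T$-periodic, $U(x+L,t+T)=e^{i\vartheta}U(x,t)$ for some $\vartheta$.

**Step 1: a triangular linear problem.** The functions $\mathcal T_p^{-1}U_j$ are $O(\mu)$-close in $\mathcal S$ to

$$
i\phi,\qquad -\eta\phi'-ic\phi,\qquad iy\phi/\eta,\qquad (y\phi)'/\eta,
$$

which form a basis of $\ker D$. Every $v\in L^2$ therefore has a unique, uniformly bounded decomposition

$$
v=\sum_jz_jU_j+\mathcal T_pw,\qquad \Pi w=0 .
$$

Define

$$
\mathcal A(t)v=F'(U)v+\sum_jz_j\,\partial_{p_j}\mathcal R .
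$$

This differs from the true linearization by $O(\mu^9)$. Differentiating (4) in $p$ shows that the equation $v_t=\mathcal Av$ is equivalent to

$$
\dot z=(\partial_p\Xi)z+\Delta,\qquad w_t=\eta^2\mathcal Lw+\mu\mathcal Ew-\sum_j\Delta_j\mathcal T_p^{-1}U_j,\tag{11}
$$

where the first relation defines $\Delta$. By (6),

$$
\mathcal Ew=-\mu^{-1}\sum_lm_lZ_lw+i\mathcal Vw-aw+b(\eta\partial_y+ic)^2w+s_1w+s_2\bar w,
$$

with $s_1,s_2$ bounded in $\mathcal S$, $|m|\le C\mu$ and $|\mathcal V|\le C|y|$.

Applying $\Pi$ to the second equation in (11) expresses $\Delta$ through $w$ and gives $|\Delta|\le C\mu\|w\|$. The equation for $w$ is thus closed. In the estimates below it suffices to take Schwartz data, a class preserved by this linear equation.

**Step 2: decay of the radiation.** Let $Q=\eta\|Jw\|^2=\eta\|w\|^2+\eta\langle\mathcal Kw,w\rangle$. The contributions to $\dot Q$ are as follows.

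- The term $\mathcal Lw$ contributes nothing, by Lemma 1.
- The last term in (11) contributes $O(\mu^2)\|w\|^2$, because $J\mathcal T_p^{-1}U_j=O(\mu)$.
- In $\langle w,\mathcal Ew\rangle$, the operators $Z_1,Z_2,Z_3$ and $i\mathcal V$ are skew-adjoint. The contribution of $Z_4$ cancels $\dot\eta\|w\|^2$.
- The terms containing $\mathcal K$, $s_1$ or $s_2$ are bounded by $C\mu\|\langle y\rangle^{-1}w\|^2$. For $\mathcal K$, move $\mathcal E$ onto $\mathcal Kw$ and use Lemma 1(iii).

Consequently,

$$
\dot Q\le-2\mu\eta\big(a\|w\|^2+b\|(\eta\partial_y+ic)w\|^2\big)+C\mu\|\langle y\rangle^{-1}w\|^2+C\mu^2\|w\|^2 .
$$

The expression in parentheses is at least $\kappa\|w\|_{H^1}^2$. Multiplication by $\langle y\rangle^{-1}$ is compact from $H^1$ to $L^2$. Hence, for any $\delta>0$, there are finitely many fixed $\tilde e_j\in\mathcal S$ such that

$$
\|\langle y\rangle^{-1}w\|^2\le\delta\|w\|_{H^1}^2+\sum_j\langle w,\tilde e_j\rangle^2 .
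$$

Put $q=Jw$, so that $w=D^\sharp Rq$, and choose $\delta$ small. We obtain, with finitely many fixed $e_j\in\mathcal S$,

$$
\dot Q\le-2\kappa\mu Q+\mu\sum_j\langle q,e_j\rangle^2.\tag{12}
$$

In particular, $\dot Q\le C\mu Q$.

It remains to show that the last term in (12) is small on average. Take a window $[t_0,t_0+\Theta]$, with $\Theta$ independent of $\mu$, and set $\tilde t=\int_{t_0}^t\eta^2dt'$. By (11),

$$
q_t=\eta^2\mathcal L_0q+\mu J\mathcal Ew+O(\mu^2\|w\|).
$$

The operator $\mathcal E^\dagger J^\dagger$ maps bounded sets of $\mathcal S$ to bounded sets of $L^2$. Duhamel's formula, tested against $e_j$, therefore gives

$$
\big|\langle q(t),e_j\rangle-\langle e^{\tilde t\mathcal L_0}q(t_0),e_j\rangle\big|\le C_\Theta\,\mu\,Q(t_0)^{1/2}.
$$

Now use the one-dimensional Strichartz estimate $\|e^{t\mathcal L_0}q_0\|_{L^4_tL^\infty_y}\le C\|q_0\|$ [17]. Since $e_j\in L^1$, Hölder's inequality gives

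$$
\int_{t_0}^{t_0+\Theta}\sum_j\langle q,e_j\rangle^2dt\le\big(C\sqrt\Theta+C_\Theta\mu^2\big)Q(t_0).
$$

Choose $\Theta$ large and then $\mu$ small. Integrating (12) yields $Q(t_0+\Theta)\le e^{-\kappa\mu\Theta}Q(t_0)$. Hence

$$
\|w(t)\|\le Ce^{-\kappa\mu(t-s)}\|w(s)\|,\qquad t\ge s.\tag{13}
$$

**Step 3: the linear propagator.** The field $\Xi$ does not depend on $\theta$. By (7), (11) and (13), after reducing $\kappa$,

$$
|(z_\xi,z_c,z_\eta)(t)|\le C\mu^{-1}e^{-\kappa\mu(t-s)}\|v(s)\| .
$$

The same bound holds for $\dot z_\theta$. So $z_\theta(t)$ has a limit as $t\to\infty$. This limit is a linear functional $\ell_s(v(s))$ of norm at most $C\mu^{-2}$.

The function $U_\theta=iU$ solves $v_t=\mathcal Av$, and $\ell_t(iU(t))=1$. Define

$$
\Phi(t,s)v(s)=v(t)-\ell_s(v(s))\,iU(t).
$$

This is again a solution, and its $L^2$ norm is at most $C\mu^{-2}e^{-\kappa\mu(t-s)}\|v(s)\|$. By interpolation, every solution satisfies

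$$
\frac d{dt}\|v\|_{H^2}^2\le-2\mu b\|v_x\|_{H^2}^2+C\|v\|_{H^2}^2\le-\|v\|_{H^2}^2+C\mu^{-2}\|v\|^2 .
$$

It follows that

$$
\|\Phi(t,s)\|_{H^2\to H^2}\le C\mu^{-3}e^{-\kappa\mu(t-s)}.\tag{14}
$$

**Step 4: the nonlinear problem.** Write $u=e^{i\chi(t)}(U+v)$ with $\ell_t(v)=0$. Equation (1) becomes

$$
v_t=\mathcal Av+\mathcal N-i\dot\chi(U+v),\qquad \dot\chi=\frac{\ell_t(\mathcal N)}{1+\ell_t(iv)},
$$

where $\mathcal N=F(U+v)-F(U)-\mathcal Av-\mathcal R$ contains no derivatives of $v$.

Consider the ball $\|v\|_{H^2}\le\mu^{9/2}$. On it, $\mathcal N$ has size $O(\mu^9)$ and Lipschitz constant $O(\mu^{9/2})$. Hence $\dot\chi$ has size $O(\mu^7)$ and Lipschitz constant $O(\mu^{5/2})$. So $\tilde{\mathcal N}=\mathcal N-i\dot\chi v$ obeys the same bounds as $\mathcal N$.

By (14), the map

$$
v\mapsto\int_{-\infty}^t\Phi(t,s)\,\tilde{\mathcal N}(v(s),s)\,ds
$$

sends continuous functions with values in this ball to functions of size $O(\mu^5)$. Its Lipschitz constant is $O(\mu^{1/2})$, so it has a unique fixed point $v_*$.

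Since $\ell_t(\tilde{\mathcal N})=\dot\chi$, the fixed point yields a solution of Eq. (1). By uniqueness, $v_*(x+L,t+T)=e^{i\vartheta}v_*(x,t)$, and $\dot\chi_*$ is $T$-periodic. Thus $u_*=e^{i\chi_*}(U+v_*)$ is a locked pulse.

Any initial datum near $u_*(0)$ can be written in the above form, by the implicit function theorem for $\chi(0)$. Suppose that $\|v(0)-v_*(0)\|_{H^2}\le\mu^8$. Duhamel's formula, (14) and Gronwall's inequality give

$$
\|v(t)-v_*(t)\|_{H^2}\le C\mu^{-3}e^{-\kappa\mu t/2}\|v(0)-v_*(0)\|_{H^2}
$$

as long as $v$ stays in the ball. This bound itself keeps $v$ in the ball for all $t\ge0$. The difference $\dot\chi-\dot\chi_*$ then decays exponentially as well, so $\chi-\chi_*$ converges. ∎

### B. Absence of locking below the threshold

We now prove Theorem 1(b). Here $o(1)$ refers to the sequence of equations and is uniform in $t$. Define

$$
N=\int|u|^2dx,\qquad P=\mathrm{Im}\int\bar uu_x\,dx,\qquad M=\int e^{ikx}|u|^2dx .
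$$

Redefine $\eta=N/2$, $c=P/N$ and $X=\arg M$, with a continuous branch of the argument. Since $M=e^{ik\xi}(2\eta\sigma+o(1))$, this changes $\eta$, $c$ and $k\xi$ by $o(1)$.

With $\mathcal G=bu_{xx}-au+g|u|^2u-h|u|^4u$, the exact balance equations are

$$
\dot N=2\mu\langle u,\mathcal G\rangle,\qquad \dot P=\int V_x|u|^2dx+2\mu\langle-iu_x,\mathcal G\rangle,\qquad \dot M=ik\int e^{ikx}\,\mathrm{Im}(\bar uu_x)\,dx+O(\mu).
$$

The integrals are continuous on $H^2$. Evaluating them on the soliton and using $\mu=o(k)$, we find

$$
\dot X=k\,(c+o(1)),\qquad \dot c=\mu\,(A+o(1)),\qquad \dot\eta=\mu\,(B+o(1)).\tag{15}
$$

In particular, the long-time averages of $c$ are $c_0+o(1)$.

Fix a small $d>0$, and divide the $\tau$ axis into windows of fixed length $\Theta\gg d^{-2}$. On each window, $c$, $\eta$ and $X-c\tau/c_0$ are constant up to $o(1)$.

If $\big||c|-c_0\big|\ge d/4$, the window average of $\sin X\cos\tau$ is $O(1/\Theta d)+o(1)$. If also $|c|\ge d/4$, friction dominates, and $|c|$ decreases across the window by at least a fixed multiple of $\mu/\omega$.

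Suppose that $|c|\le c_0-d/2$ at the start of some window. Then the same holds for all later windows, which contradicts the value of the mean velocity. So $c$ is positive and exceeds $c_0-d$ at all times. Values above $c_0+d/2$ are steadily reduced. Hence $|c-c_0|\le d$ for all large $t$.

For these times, $\dot\eta=\mu\,[B(c_0,\eta)+O(d)+o(1)]$. The ratio $B/\eta$ decreases strictly for $\eta\ge\eta_*$. If $c_0>c_{\max}$, it is negative throughout this range, and $\eta$ would fall below $\eta_*$ by a fixed amount. This is excluded, so $c_0\le c_{\max}$. Then $\eta$ eventually remains in a neighborhood of $\eta_0$ that shrinks to a point with $d$.

Finally, $c$ is bounded, so the long-time average of $\dot c$ vanishes. Near $c=c_0$, the window average of $\sin X\cos\tau$ has modulus at most $\frac12+O(1/\Theta)+o(1)$. Average the second equation in (15), pass to the limit along the sequence, and let $d\to0$. The result is

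$$
\liminf\tfrac12f\sigma\ge\tfrac43b\eta_0^2c_0 ,
$$

with $\sigma$ evaluated at $\eta_0$. This is $\liminf\epsilon/\epsilon_{\rm thr}\ge1$. ∎

### C. A speed limit for an arbitrary drive

A strong drive may deform the pulse far from the soliton shape. Even then, its velocity is bounded. The proof is an exponential-weight argument of the type used for spreading fronts [18].

**Theorem 3.** Let $\alpha,\beta,\gamma,\Gamma>0$ be arbitrary, and let $V(x,t)$ be any bounded real potential. Every locked pulse of Eq. (1) satisfies

$$
\bar c^{\,2}\le\frac{1+4\beta^2}{\beta}\left(\frac{\gamma^2}{4\Gamma}-\alpha\right).\tag{16}
$$

*Proof.* By reflection, assume $\bar c\ge0$. The local gain $\Upsilon=-\alpha+\gamma|u|^2-\Gamma|u|^4$ is at most $\gamma^2/4\Gamma-\alpha$. By periodicity and continuity in $H^2$, there is $x_0$ such that $\Upsilon\le-\alpha/2$ whenever $x-\bar ct>x_0$. Put

$$
w=u\,\min\{1,\,e^{\varkappa_0(x-\bar ct-x_0)}\},\qquad \varkappa_0=\frac{2\beta\bar c}{1+4\beta^2}.
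$$

Let $\varkappa=\varkappa_0$ for $x-\bar ct<x_0$, and $\varkappa=0$ otherwise. The potential drops out of the balance equation for $\|w\|^2$:

$$
\frac12\frac d{dt}\|w\|^2=\int\Big[(\Upsilon-\bar c\varkappa+\beta\varkappa^2)|w|^2-\beta|w_x|^2+\varkappa\,\mathrm{Im}(\bar ww_x)\Big]dx .
$$

Young's inequality bounds the right-hand side by

$$
\int\Big[\Upsilon-\bar c\varkappa+\frac{1+4\beta^2}{4\beta}\varkappa^2\Big]|w|^2dx .
$$

The bracket is at most $-\alpha/2$ for $x-\bar ct>x_0$. For $x-\bar ct<x_0$, it is at most

$$
\frac{\gamma^2}{4\Gamma}-\alpha-\frac{\beta\bar c^{\,2}}{1+4\beta^2}.
$$

If (16) fails, $\|w\|$ therefore decays exponentially. But $\|w\|$ is periodic and not identically zero, a contradiction. ∎

For the coefficients of Ref. [6], this excludes locking at any velocity above $1.001$, however large $\epsilon$ is. The threshold formula of that work is finite at every velocity.

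## IV. Conclusion

We have proved that a standing wave propels exponentially stable pulses in the cubic-quintic CGL equation. At the fundamental resonance, the threshold is given by Eq. (2) in the weakly dissipative limit, up to the maximum velocity $c_{\max}$. Stable locking also occurs at every nonzero rational fraction of $\omega/k$. This does not conflict with the simulations of Ref. [6], whose example has $\epsilon k^2/\omega^2=2.5$, whereas Theorem 2 takes this ratio and the diffusion to be small. The speed limit (16) holds without any smallness assumption.

Theorems 1 and 2 are asymptotic, and we have not estimated how small $\mu$ must be. The basins of attraction that we guarantee shrink as a power of $\mu$. Existence at the fundamental resonance is proved for $32\omega<\eta_0^2$, and condition (10) is proved only to be sufficient. Faster drives, resonances with $|r|>1$ and collisions between pulses are not treated here.
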